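\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\renewcommand{\O}{{\mathbb{O}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\o}{{}_{(1)}}
\renewcommand{\t}{{}_{(2)}}

\begin{document}

\title{Hopf coquasigroups and the two quantum 7-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klim and Majid showed that $k[S^7]$ is a Hopf coquasigroup and asked which noncommutative 7-spheres are compatible with its coproduct. We answer this within their framework. Over an algebraically closed field of characteristic not 2, exactly two Hopf coquasigroups are domains generated by eight independent elements having the octonion coproduct and obeying some relation of degree at most two. They are $k[S^7]$ and a noncommutative twist $k_{-1}[S^7]$, and only the first is Moufang. No flatness, growth condition or formula for the antipode is assumed. We also show that $\C_q[S^3]$ extends to a Hopf coquasigroup with the octonion coproduct only for $q=\pm1$. Allowing arbitrary coproducts, we prove that for $q^2\ne1$ the Vaksman-Soibelman sphere $S^{2n-1}_q$ is a Hopf coquasigroup only when $n\le2$, and that deformations of $k[S^7]$ are commutative in every characteristic other than 2, where this fails.
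\end{abstract}
\maketitle

\section{Introduction}

The unit quaternions have a well-known quantisation $\C_q[S^3]$, and it is natural to look for one of the unit octonions. Klim and Majid \cite{KM} supplied a setting for the problem by introducing Hopf coquasigroups and proving that the coordinate algebra $k[S^7]$ is a commutative Moufang example, with
\begin{equation}\label{cop}
\Delta x_c=\sum_{a+b=c}F(a,b)\,x_a\tens x_b,\qquad \eps x_a=\delta_{a,0},\qquad a,b,c\in\Z_2^3,
\end{equation}
where $F$ is the cochain defining the octonions \cite{AM}. They ended by asking for a $\C_q[S^7]$, and in particular whether noncommutative 7-spheres such as those of \cite{VS} are compatible with (\ref{cop}). Our main result, Theorem~\ref{main}, determines all the Hopf coquasigroups that are domains, are generated by linearly independent $x_a$ obeying (\ref{cop}), and satisfy at least one relation of degree $\le2$, such as a sphere relation of any kind. Over an algebraically closed field there are two, which one should think of as $q=1$ and $q=-1$. Except in Remark~\ref{char2}, $k$ is a field of characteristic not 2.

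The closest earlier results concern formal deformations in characteristic zero, in the dual language of the enveloping algebra of the traceless octonions. Madariaga and P\'erez-Izquierdo \cite{MP} proved that its coassociative deformations obeying the Moufang-Hopf identities are trivial. P\'erez-Izquierdo and Shestakov \cite{PS} then proved that any bialgebra deformation obeying the left and right co-Moufang identities is coassociative and cocommutative. These theorems exclude a family through the classical point, but say nothing about algebras away from it, and we shall see that one exists. On the constructive side there is the cross product $k[S^7]\rtimes\Z_2^3$ of \cite{KM}, whose coproduct has recently been twisted by Gonz\'alez Rodr\'iguez and Ramos P\'erez \cite{GR}. These examples have extra grouplike generators and zero divisors.

The paper is arranged as follows. Section~2 collects what we need about the octonions, including two results on closed subloops of $S^7$ and $S^7\times S^7$. In Section~3 we twist $k[S^7]$ by an involution of the octonions. The construction is the twist of Zhang \cite{Zh}, in the form used for Hopf algebras by Bichon, Neshveyev and Yamashita \cite{BNY}, and the resulting $k_{-1}[S^7]$ can be found inside the cross product of \cite{KM}. The new point is that nothing else occurs.

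Section~4 contains the key observation, Proposition~\ref{key}. Since left multiplications in the octonions generate a Clifford algebra, the antipode axioms force all the elements $x_aSx_b$ to commute. We deduce that if the span of the $x_a$ generates and is stable under $S$ then we have a quotient of a twisted sphere (Theorem~\ref{stable}), and that $\C_q[S^3]$ can be a `quantum subgroup' only for $q=\pm1$. We also find that the Moufang identity forces the $x_a$ to commute, which corrects an assertion in \cite{KM}. Section~5 removes the assumption on $S$ and proves the classification.

In Section~6 we allow the coproduct to change. Theorem~\ref{rigid} gives a short proof that deformations of $k[S^7]$ are commutative, which is new in positive and mixed characteristic. Theorem~\ref{vs} shows that for $q^2\ne1$ the Vaksman-Soibelman 7-sphere is not a Hopf coquasigroup for any coproduct at all. Section~7 says what remains open.

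\section{Preliminaries on the octonions and their subloops}

Let $\O=k_F\Z_2^3$ be the octonion algebra of \cite{AM,KM}, with basis $e_a$, unit $e_0$ and product $e_ae_b=F(a,b)e_{a+b}$. The norm is $N(u)=\sum u_a^2$, the bilinear form is $\langle u,v\rangle=\sum u_av_a$, and conjugation is $\bar e_a=F(a,a)e_a$. Indices $i,j$ on basis elements are nonzero, and $V=1^\perp$ is the span of the $e_i$. We write $L_u,R_u$ for left and right multiplication and $(u,v,w)=(uv)w-u(vw)$. The associator is alternating, and $(e_a,e_b,e_c)$ is a nonzero multiple of $e_{a+b+c}$ when $a,b,c$ are independent over $\Z_2$ and zero otherwise. Automorphisms of $\O$ are orthogonal. See \cite{SV} for these and other standard facts.

\begin{lemma}\label{cliff}
Let $L_i=L_{e_i}$, and order $\Z_2^3$ with $0$ first.
\begin{enumerate}
\item The operators $\id$, $L_i$ and $L_iL_j$ $(i<j)$ are linearly independent, and the $L_i$ generate $\End(\O)$.
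\item Let $t_{ab},t$ be elements of a vector space. Then $\sum L_{\bar e_a}L_{e_b}\tens t_{ab}=\id\tens t$ {\em iff} $t_{ab}=t_{ba}$ for all $a,b$ and $\sum t_{aa}=t$. The same holds with $L_{e_a}L_{\bar e_b}$ in place of $L_{\bar e_a}L_{e_b}$.
\end{enumerate}
\end{lemma}
\proof
Polarising $L_{\bar u}L_u=N(u)$ gives $L_{\bar e_a}L_{e_b}+L_{\bar e_b}L_{e_a}=2\delta_{ab}$, so the $L_i$ anticommute and square to $-1$. A product of between one and four distinct $L_i$ anticommutes with some $L_j$ and hence has trace zero. The listed operators are therefore orthogonal for the trace form, and their squares have trace $\pm8\ne0$. Six of the $L_i$ represent a simple Clifford algebra of dimension 64, so they generate $\End(\O)$. For (2), the sum equals
\[ \id\tens\sum_at_{aa}+\sum_{a<b}L_{\bar e_a}L_{e_b}\tens(t_{ab}-t_{ba}), \]
and we apply (1). The other version is the same.
\endproof

For the rest of this section $k$ is algebraically closed and $S^7=\{u\in\O\ |\ N(u)=1\}$ has the Zariski topology. We quote two theorems on the loop $M=S^7/\{\pm1\}$. It is simple (Paige \cite{Pa}), and each of its automorphisms as an abstract loop is induced by a semilinear automorphism of $\O$ (Nagy and Vojt\v echovsk\'y \cite{NV}, for any perfect field).

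A closed subset $Q$ of $S^7$ or $S^7\times S^7$ that contains the identity and is closed under the product is a subloop. Indeed, for $u\in Q$ the chain of closed sets $Q\supseteq L_uQ\supseteq L_u^2Q\supseteq\cdots$ stabilises, so $L_uQ=Q$ and $u^{-1}\in Q$. This also shows that $Q$ is homogeneous, hence smooth.

\begin{proposition}\label{span}
An irreducible closed subloop $Q\subseteq S^7$ that spans $\O$ is equal to $S^7$.
\end{proposition}
\proof
We may enlarge $k$ so that it is not algebraic over a finite field. Let $\m\subseteq V$ be the tangent space of $Q$ at $1$. Conjugation by $u\in Q$ preserves $\m$, and differentiating in $u$ gives $[\m,\m]\subseteq\m$. Since $vw+wv$ is a scalar for $v,w\in V$, the space $W=k1\oplus\m$ is a subalgebra. It suffices to show that $Q\subseteq W$, for then $W=\O$ and $\dim Q=7$.

The function $u_0$ is not constant on $Q$. Otherwise $\langle u,v\rangle=(u\bar v)_0=1$ for all $u,v\in Q$, so $u-1$ would be orthogonal to $Q$ and $Q$ would be a point. Hence $u_0$ takes all but finitely many values, and some $u\in Q$ has $2u_0=\lambda+\lambda^{-1}$ with $\lambda$ not a root of unity. Then $u=\lambda p+\lambda^{-1}p'$ for idempotents $p$ and $p'=1-p$. Taking the closure of its powers, $Q$ contains the torus $T=\{sp+s^{-1}p'\ |\ s\in k^*\}$. Conjugation by $T$ has weights $0,2,-2$ on the Peirce components $kp\oplus kp'$, $p\O p'$, $p'\O p$ respectively. Accordingly $\m=k(p-p')\oplus\m_+\oplus\m_-$.

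We now use the usual weight argument for a torus acting on a smooth variety. Choose a $T$-stable complement $\m'$ to $\m$ in $\O$. In coordinates centred at $1$, the formal completion of $Q$ is the graph of a unique formal map $\m\to\m'$ with no terms of degree $\le1$, and by uniqueness this map is $T$-equivariant. On $\m_\pm$ its part of degree $d\ge2$ has values of weight $\pm2d$, which does not occur in $\O$. So the map vanishes on $\m_\pm$, and $1+\m_\pm\subseteq Q$. The morphism
\[ \m_-\times T\times\m_+\to Q,\qquad (v,g,w)\mapsto((1+v)g)(1+w) \]
has bijective differential at $(0,1,0)$, so it is dominant. Its image lies in $W$, hence so does $Q$.
\endproof

\begin{proposition}\label{goursat}
Let $Z\subseteq S^7\times S^7$ be a closed subloop containing $(\pm1,\pm1)$, with both projections dense. Let $K$ be a nonzero space of bilinear forms on $\O\times\O$ that vanish on $Z$, and suppose $K$ is stable under left and right translation by $Z$. Then there is $g\in\Aut(\O)$ such that $K$ consists of all $\rho$ for which $\rho(\cdot,g\,\cdot)$ is alternating.
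\end{proposition}
\proof
Each projection of $Z$ is a subloop containing a dense open set $U$. As $U$ meets $wU^{-1}$ for every $w$, we have $UU=S^7$, so the projections are onto. Let $\bar Z$ be the image of $Z$ in $M\times M$. The kernel of either projection of $\bar Z$ is mapped by the other one onto a normal subloop of $M$. By simplicity, $\bar Z$ is either $M\times M$ or the graph of an automorphism. The first is impossible because $K\ne0$ and $S^7$ spans $\O$. Hence $Z=\{(u,\pm gu)\ |\ u\in S^7\}$ for an automorphism $g$ of $\O$, semilinear with respect to some $\gamma\in\Aut(k)$.

Take $0\ne\rho\in K$. By scaling, $\rho(u,gu)=0$ whenever $N(u)\ne0$. Choose $u,v$ of nonzero norm with $\rho(u,gv)\ne0$. For all but finitely many $\lambda$ we have $N(u+\lambda v)\ne0$, and therefore
\[ \lambda\,\rho(v,gu)+\gamma(\lambda)\,\rho(u,gv)=0. \]
The homomorphism $\lambda\mapsto\gamma(\lambda)/\lambda$ is thus constant on a cofinite subset of $k^*$, so it is trivial and $g$ is linear.

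The forms $\rho(\cdot,g\,\cdot)$ with $\rho\in K$ now make up a nonzero subspace of $\Lambda^2\O^*$, stable under $L_w$ and $R_w$ for $w\in S^7$. The operator $L_wR_w$ is the product of the reflections in $w$ and in $1$, so these operators generate $SO(\O)$. Finally $\Lambda^2\O^*$ is irreducible under $SO(\O)$: the diagonal sign changes act on its 28 standard basis vectors by distinct characters, and signed permutations permute the corresponding lines transitively.
\endproof

\section{Twisted 7-spheres}

Recall from \cite{KM} that a {\em Hopf coquasigroup} is a unital associative algebra $A$ with algebra maps $\Delta:A\to A\tens A$, $\eps:A\to k$ obeying the counit axiom, and a linear map $S$ such that
\begin{align}
(Sf\o)f\t\o\tens f\t\t&=1\tens f=f\o Sf\t\o\tens f\t\t,\label{left}\\
f\o\o\tens(Sf\o\t)f\t&=f\tens1=f\o\o\tens f\o\t Sf\t\label{right}
\end{align}
for all $f\in A$. By \cite[Proposition~5.2]{KM}, $S$ reverses products and coproducts and is a convolution inverse of $\id$. Coalgebras in this paper are counital but need not be coassociative.

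\begin{proposition}\label{twist}
Let $B=B_0\oplus B_1$ be a Hopf coquasigroup that is $\Z_2$-graded as an algebra, with each $B_r$ an $S$-stable subcoalgebra. Let $\sigma$ be an automorphism of $B$ preserving the grading, with $\sigma^2=\id$. Then the coalgebra $B$ is a Hopf coquasigroup $B_\sigma$ with
\[ f\bullet g=f\,\sigma^r(g),\qquad S_\sigma f=\sigma^r(Sf),\qquad \forall f\in B_r,\ g\in B. \]
\end{proposition}
\proof
For $f\in B_r$ and $g\in B_s$, both bracketings of $f\bullet g\bullet h$ give $f\sigma^r(g)\sigma^{r+s}(h)$. All the Sweedler components of $f$ lie in $B_r$ and $\sigma$ is a coalgebra map, so $\Delta$ and $\eps$ respect $\bullet$. For $f,g\in B_r$ we have $(S_\sigma f)\bullet g=\sigma^r((Sf)g)$ and $f\bullet S_\sigma g=fSg$. Hence (\ref{left}) and (\ref{right}) follow from the same identities in $B$.
\endproof

From now on $R=k[S^7]=k[\xi_a]/(\sum\xi_a^2-1)$ is the Hopf coquasigroup of \cite[Proposition~5.7]{KM}, with coproduct (\ref{cop}) on the $\xi_a$ and $S\xi_a=F(a,a)\xi_a$. Write $R=R_0\oplus R_1$ for the splitting into even and odd functions. Any $\sigma\in\Aut(\O)$ with $\sigma^2=\id$ acts by $f\mapsto f\circ\sigma$, and we call $R_\sigma$ a {\em twisted 7-sphere}.

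\begin{lemma}\label{domain}
$R_\sigma$ is a domain whose only units are scalars. Each nonzero ideal of $R_\sigma$ has nonzero intersection with $R_0$.
\end{lemma}
\proof
Filter $R$ by degree. The associated graded ring $k[\xi_a]/(\sum\xi_a^2)$ is a domain. If $f,g$ have leading terms $\bar f,\bar g$ and $f$ has degree $d$, then $f\bullet g$ has leading term $\bar f\sigma^d(\bar g)\ne0$. So degrees add, which proves the first statement. Next, $R_\sigma$ is a finitely generated left module over the commutative domain $R_0$. A nonzero element $g$ of an ideal therefore satisfies a nontrivial relation $\sum_jf_j\bullet g^{\bullet j}=0$ with $f_j\in R_0$. Cancelling powers of $g$, we may assume $f_0\ne0$, and $f_0$ lies in the ideal.
\endproof

\begin{example}\label{minus}
Fix $0\ne s\in\Z_2^3$ and let $\chi(a)=(-1)^{a\cdot s}$ and $\sigma e_a=\chi(a)e_a$. We denote $R_\sigma$ in this case by $k_{-1}[S^7]$. Writing $x_a$ for its generators and omitting $\bullet$, it has the coproduct (\ref{cop}) and
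\[ x_ax_b=\chi(a)\chi(b)\,x_bx_a,\qquad\sum_a\chi(a)x_a^2=1,\qquad Sx_a=\chi(a)F(a,a)x_a. \]
Thus there are two sets of four commuting generators, and the two sets anticommute. This is the subalgebra $R_0\oplus R_1\sigma$ of the cross product $k[S^7]\rtimes\Z_2^3$ in \cite[Example~5.11]{KM}.
\end{example}

In general the fixed space of an involution $\sigma\ne\id$ is a quaternion subalgebra, and $\sigma=-1$ on its orthogonal complement. If $k$ is algebraically closed then all quaternion subalgebras are conjugate under $\Aut(\O)$, see \cite[Chapter~1]{SV}. In that case every twisted 7-sphere is isomorphic to $k[S^7]$ or to $k_{-1}[S^7]$.

\section{Octonion frames in Hopf coquasigroups}

\begin{definition}
An {\em octonion frame} in a Hopf coquasigroup $A$ is a linearly independent family $x=(x_a)_{a\in\Z_2^3}$ obeying (\ref{cop}). We write $C$ for its span and put $y_a=F(a,a)Sx_a$.
\end{definition}

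So $C$ is a subcoalgebra dual to $\O$. For a linear map $\sigma$ of $\O$ with matrix $\sigma_{ab}$, let $(\sigma x)_a=\sum_b\sigma_{ab}x_b$. Comparing coproducts shows that the frames spanning $C$ are exactly the $\sigma x$ with $\sigma\in\Aut(\O)$.

\begin{proposition}\label{key}
For any octonion frame $x$, the family $y$ is also an octonion frame, and
\begin{equation}\label{xy}
y_ax_b=y_bx_a,\qquad x_ay_b=x_by_a,\qquad\sum_ay_ax_a=\sum_ax_ay_a=1.
\end{equation}
\end{proposition}
\proof
Apply the first identity in (\ref{left}) to $x_d$, tensor with $e_d$ and sum over $d$. Since $\sum e_a\tens Sx_a=\sum\bar e_a\tens y_a$, we obtain
\[ \sum_{a,b,c}\bar e_a(e_be_c)\tens y_ax_b\tens x_c=\sum_ce_c\tens1\tens x_c. \]
The $x_c$ are independent, so $\sum L_{\bar e_a}L_{e_b}\tens y_ax_b=\id\tens1$. The second identity in (\ref{left}) similarly gives $\sum L_{e_a}L_{\bar e_b}\tens x_ay_b=\id\tens1$. Now Lemma~\ref{cliff} gives (\ref{xy}).

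The $y_a$ obey (\ref{cop}) because $S$ reverses the coproduct, conjugation reverses the product of $\O$, and $\eps S=\eps$. If $\sum c_ay_a=0$ with $c_a\in k$, then $\sum_ac_ax_a=\sum_{a,b}c_ax_by_bx_a=\sum_{a,b}x_b(c_ay_a)x_b=0$. So the $y_a$ are independent.
\endproof

By (\ref{xy}), a word whose letters alternate between $x$ and $y$ is symmetric in all its indices, and contracting two adjacent indices deletes two letters. (A similar mechanism underlies the half-commutative Hopf algebras of \cite{BD}.) We therefore have well-defined linear maps $\pi,\pi':R\to A$, preserving $1$, with
\[ \pi(\xi_a\xi_b\xi_c\cdots)=x_ay_bx_c\cdots,\qquad\pi'(\xi_a\xi_b\xi_c\cdots)=y_ax_by_c\cdots. \]
They are coalgebra maps, since $x$ and $y$ both obey (\ref{cop}). By concatenation of words,
\begin{equation}\label{pi}
\pi(fg)=\pi(f)\pi(g),\qquad\pi(hg)=\pi(h)\pi'(g),\qquad\forall f\in R_0,\ h\in R_1,\ g\in R.
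\end{equation}
In particular $\pi(R_0)$ is a commutative subalgebra of $A$ containing $C\,S(C)$.

\begin{lemma}\label{tlem}
Let $\sigma\in\Aut(\O)$, $x'=\sigma x$ and $x''=\sigma^2x$. Suppose that $x_ax'_b=x_bx'_a$ for all $a,b$. Then $t=\sum x_ax'_a$ is grouplike and invertible, and
\[ x'_b=y_bt,\qquad x_bt=tx''_b,\qquad\forall b. \]
\end{lemma}
\proof
Applying $\sigma$ to both indices shows that $x'_ax''_b$ is symmetric, and $t=\sum x'_ax''_a$ as $\sigma$ is orthogonal. Hence
\begin{gather*}
x'_b=\sum_ay_ax_ax'_b=\sum_ay_ax_bx'_a=\sum_ay_bx_ax'_a=y_bt,\\
x_bt=\sum_ax_bx'_ax''_a=\sum_ax_ax'_bx''_a=\sum_ax_ax'_ax''_b=tx''_b.
\end{gather*}
Since $x'$ and $y$ obey (\ref{cop}), the first equation gives $\Delta(y_c)\Delta(t)=\Delta(x'_c)=\Delta(y_c)(t\tens t)$. Multiplying on the left by $\Delta(x_c)$ and summing, $\Delta t=t\tens t$. Clearly $\eps t=1$, and then $St$ is an inverse of $t$.
\endproof

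\begin{theorem}\label{stable}
Let $A$ be a Hopf coquasigroup generated as an algebra by an octonion frame with $S(C)\subseteq C$. Then there is $\sigma\in\Aut(\O)$ with $\sigma^2=\id$ such that $\pi:R_\sigma\to A$ is a surjection of Hopf coquasigroups. It is an isomorphism if it is injective on $R_0$. Otherwise $A$ has Gelfand-Kirillov dimension at most $6$.
\end{theorem}
\proof
The frame $y$ spans $C$, so $y=\sigma x$ for some $\sigma\in\Aut(\O)$. By (\ref{xy}), Lemma~\ref{tlem} applies with $t=1$, and gives $\sigma^2x=x$. Thus $\sigma^2=\id$ and $\sigma y=x$, so that $\pi'(g)=\pi(g\circ\sigma)$. Now (\ref{pi}) says that $\pi(f\bullet g)=\pi(f)\pi(g)$ for all $f,g$. The map $\pi$ respects coproducts and is onto. It respects antipodes because $S_\sigma\xi_a=F(a,a)\xi_a\circ\sigma$ is sent to $F(a,a)y_a=Sx_a$.

If $\ker\pi\ne0$, then it meets $R_0$ nontrivially by Lemma~\ref{domain}. In that case $A$ is a finite module over a proper quotient of the 7-dimensional affine domain $R_0$.
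\endproof

Next we consider quantum subgroups, for which no assumption on generation or on $S(C)$ is needed. By $\C_q[S^3]$ we mean the standard Hopf algebra $\C_q[SL_2]$.

\begin{corollary}\label{su2}
Let $k=\C$. There is a Hopf coquasigroup $A$ with an octonion frame and a morphism $A\to\C_q[S^3]$ taking $C$ onto the span of the four matrix generators {\em iff} $q=\pm1$.
\end{corollary}
\proof
The span of the matrix generators is stable under the antipode, and $C\,S(C)$ consists of commuting elements. So the quadratic monomials in $\C_q[S^3]$ must commute. Two of the generators obey $\alpha\beta=q\beta\alpha$, whence $\alpha^2(\alpha\beta)=q^2(\alpha\beta)\alpha^2\ne0$ and $q^2=1$.

Conversely, for $q=1$ restrict functions to a quaternion subalgebra. For $q=-1$ choose a $\sigma$-stable quaternion subalgebra on which $\sigma\ne\id$, and identify it with $M_2(\C)$ so that $\sigma$ is conjugation by ${\rm diag}(1,-1)$. Restriction maps $\C_{-1}[S^7]$ onto the corresponding twist of $\C[SL_2]$, which is $\C_{-1}[SL_2]$ as in \cite{BNY}.
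\endproof

Following \cite{KM}, $A$ is {\em flexible} or {\em Moufang} if respectively
\begin{gather*}
f\o f\t\t\tens f\t\o=f\o\o f\t\tens f\o\t,\\
f\o f\t\t\o\tens f\t\o\tens f\t\t\t=f\o\o\o f\o\t\tens f\o\o\t\tens f\t
\end{gather*}
for all $f$. The second implies the first by applying $\eps$ to the last factor.

\begin{proposition}\label{mouf}
Let $x$ be an octonion frame in $A$. If $A$ is flexible then the $x_i$ with $i\ne0$ commute. If $A$ is Moufang then all the $x_a$ commute.
\end{proposition}
\proof
As in Proposition~\ref{key}, flexibility gives $\sum_{a,c}(e_a,v,e_c)\tens x_ax_c=0$ for all $v\in\O$. The associator is alternating and $(e_i,e_j,v)=(L_{e_ie_j}-L_iL_j)v$, so this says
\[ \sum_{i<j}(L_{e_ie_j}-L_iL_j)\tens[x_i,x_j]=0. \]
Lemma~\ref{cliff}(1) now gives $[x_i,x_j]=0$. In the same way, the Moufang identity gives
\[ \sum_{a,c}\big(e_a(v(e_cw))-((e_av)e_c)w\big)\tens x_ax_c=0,\qquad\forall v,w\in\O. \]
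The bracket is antisymmetric in $a,c$, by the polarised Moufang identity of $\O$. As the $x_i$ commute, what remains is $\sum_j(v,e_j,w)\tens[x_0,x_j]=0$. For $v=e_b$ and $w=e_d$ the $j$-th associator is a multiple of $e_{b+j+d}$, and is nonzero if $b,j,d$ are independent. Hence $[x_0,x_j]=0$.
\endproof

\begin{remark}
It follows that $k_{-1}[S^7]$ is not flexible, and so neither is the cross product $k[S^7]\rtimes\Z_2^3$ containing it. This cross product is a Hopf coquasigroup, as proved in \cite{KM}, but the further assertion there that it is Moufang (in the abstract and Proposition~5.10 of the version cited) is incorrect. In the Moufang identity for $f\tens\sigma$, the automorphism $\sigma$ acts on only one of the two factors being multiplied, so the identity does not reduce to the one for $f$.
\end{remark}

\section{Classification of quantum 7-spheres}

We now drop the assumption on the antipode. Let $\bar k$ be an algebraic closure of $k$.

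\begin{theorem}\label{main}
Let $A$ be a Hopf coquasigroup generated as an algebra by an octonion frame $x$. Suppose that $A\tens\bar k$ is a domain and that the elements $1$, $x_a$, $x_ax_b$ are linearly dependent. Then $A\cong R_\sigma$, by $x_a\mapsto\xi_a$, for some $\sigma\in\Aut(\O)$ with $\sigma^2=\id$. Conversely, each $R_\sigma$ has these properties.

In particular, if $k$ is algebraically closed there are exactly two such Hopf coquasigroups up to isomorphism, $k[S^7]$ and $k_{-1}[S^7]$, and only the first is Moufang.
\end{theorem}
\proof
The converse follows from Lemma~\ref{domain}, and the last sentence will follow from Section~3 and Proposition~\ref{mouf}. By Theorem~\ref{stable} it is enough to prove that $S(C)=C$ and that $\pi$ is injective on $R_0$. Both can be checked over $\bar k$, so we assume that $k$ is algebraically closed.

\medskip\noindent\textbf{Step 1: $\pi$ is injective on $R_0$ and on $R_1$.}
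The kernel $I$ of $\pi|_{R_0}$ is a prime ideal, since $A$ is a domain. It is also a coideal, meaning that $\eps I=0$ and $\Delta I\subseteq I\tens R_0+R_0\tens I$. Its zero set $Q\subseteq S^7$ is therefore a closed subloop containing $-1$. As $R_0$ is the coordinate ring of $S^7/\{\pm1\}$, the quotient $Q/\{\pm1\}$ is irreducible. So $Q=Q'\cup-Q'$, where $Q'$ is the irreducible component through $1$, and this is again a subloop.

If a linear form $\ell$ vanishes on $Q'$, then $\ell\xi_a\in I$ for all $a$ by the Nullstellensatz. Thus $\pi(\ell)y_a=0$, so $\pi(\ell)=\sum_a\pi(\ell)y_ax_a=0$ and $\ell=0$. Hence $Q'$ spans $\O$. By Proposition~\ref{span}, $Q'=S^7$ and $I=0$. Finally, if $h\in R_1$ and $\pi(h)=0$, then $\pi(h^2)=\pi(h)\pi'(h)=0$, so $h=0$.

\medskip\noindent\textbf{Step 2: the products $x_ax_b$ are linearly dependent.}
If not, $C^2$ is a coalgebra dual to $\O\tens\O$. Subcoalgebras are stable under the transposes of left multiplications, so Lemma~\ref{cliff}(1) shows that $C$ and $C^2$ have no proper nonzero subcoalgebras. Then $1\notin C$ and $(k1+C)\cap C^2=0$, contrary to the assumed dependence.

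\medskip\noindent\textbf{Step 3: there is $\sigma\in\Aut(\O)$ such that $x_a(\sigma x)_b$ is symmetric.}
Let $E=R_1\tens R_1$, viewed as functions on $S^7\times S^7$. Define the coalgebra map
\[ \mu:E\to A,\qquad\mu(h\tens h')=\pi(h)\pi(h'). \]
Its kernel $J$ is a coideal. It is also an $R_0\tens R_0$-submodule, because (\ref{pi}) gives
\[ \mu(fh\tens h'f')=\pi(f)\,\mu(h\tens h')\,\pi'(f'),\qquad\forall f,f'\in R_0. \]
The zero set $Z$ of $J$ is thus a closed subloop of $S^7\times S^7$ containing $(\pm1,\pm1)$.

Suppose the first projection of $Z$ is not dense. Then some nonzero $f\in R_0$ vanishes on it, and $f^m\tens1\in J(R\tens R)$ for some $m$. Multiplying by $\xi_0\tens\xi_0$ and taking the component in $E$, we find $f^m\xi_0\tens\xi_0\in J(R_0\tens R_0)=J$. This says $\pi(f^m\xi_0)x_0=0$, which contradicts Step~1 as $A$ is a domain. The second projection is dense for the same reason.

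Let $K$ be the space of bilinear forms lying in $J$. It is nonzero by Step~2. Evaluating either factor of $\Delta J\subseteq J\tens E+E\tens J$ at a point of $Z$ shows that $K$ is stable under left and right translation by $Z$. By Proposition~\ref{goursat} there is $\sigma=g^{-1}\in\Aut(\O)$ such that $K$ contains all the forms $\xi_a\tens(\xi_b\circ\sigma)-\xi_b\tens(\xi_a\circ\sigma)$. Applying $\mu$ gives the claim.

\medskip\noindent\textbf{Step 4: $S(C)=C$.}
Lemma~\ref{tlem} provides an invertible grouplike $t$ with $C=S(C)t$ and $tC=Ct$. It follows that $tS(C)=S(C)t$ also. Replacing every second factor of $C^n$ by $S(C)t$ and moving the $t$'s to the right,
\begin{equation}\label{powers}
C^{2m}\subseteq\pi(R_0)t^m,\qquad C^{2m+1}\subseteq\pi(R_1)t^m.
\end{equation}
Since $C$ generates $A$, the grouplike $t^{-1}$ lies in a finite sum of the subcoalgebras $C^n$. It must lie in one of them. For otherwise we could choose, for each $n$ occurring, a functional vanishing on $C^n$ and equal to $1$ on $t^{-1}$. The convolution product of these, bracketed in any way, would vanish on the whole sum and still equal $1$ on $t^{-1}$.

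By (\ref{powers}), $t^{-m-1}=\pi(f)$ for some $m\ge0$ and some $f$ in $R_0$ or $R_1$. By Step~1, $f$ is grouplike. It is then a unit of $R$, hence a scalar by Lemma~\ref{domain}, hence $1$. So $t^{m+1}=1$. As $A$ is a domain and $k$ is algebraically closed, $t$ is a scalar, and $\eps t=1$ gives $t=1$. Therefore $C=S(C)$.
\endproof

\begin{remark}
The hypotheses cannot be omitted. Functions on the loop $\{\pm e_a\}$ of order 16 satisfy all of them except that of being a domain. Linear independence of the $x_a$ is needed to exclude quotients such as $k[S^3]$, and generation is needed to exclude tensor products with other Hopf algebras.

To see that some relation is needed, apply Proposition~\ref{twist} to $R\tens R$, graded by total parity, with $\sigma$ the flip. The result is a domain, by the proof of Lemma~\ref{domain}. The frame $x_a=\xi_a\tens1$ generates it, because $\sum_ax_a\bullet x_b\bullet x_a=1\tens\xi_b$. Here $1$, $x_a$ and $x_a\bullet x_b=\xi_a\tens\xi_b$ are linearly independent.
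\end{remark}

\section{Changing the coproduct}

\subsection{Deformations of $k[S^7]$}

In characteristic zero the next theorem is a coordinate algebra counterpart of the result of \cite{PS}, which also allows the dual product to be nonassociative. Our proof is different and works in all odd characteristics as well. No counit or antipode is assumed.

\begin{theorem}\label{rigid}
Let $\Lambda$ be a commutative Artinian local ring with residue field $k$. Let $A$ be a flat associative $\Lambda$-algebra with $A\tens_\Lambda k=k[S^7]$, and suppose that the coproduct of $k[S^7]$ lifts to a $\Lambda$-algebra map $A\to A\tens_\Lambda A$. Then $A$ is commutative. Consequently the same holds for $h$-adic deformations over $k[[h]]$.
\end{theorem}
\proof
We use induction on the length of $\Lambda$, the case $\Lambda=k$ being trivial. Choose a nonzero $h$ in the maximal ideal that is annihilated by that ideal. Then $A/hA$ is commutative, and $hA\cong R$ by flatness. So $[f,g]=h\{f,g\}$ defines an antisymmetric biderivation of $R$. Since the lifted coproduct preserves commutators,
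\[ \Delta\{f,g\}=\{f\o,g\o\}\tens f\t g\t+f\o g\o\tens\{f\t,g\t\}. \]
Extend scalars to $\bar k$ and put $\Pi(u)=\sum\{\xi_a,\xi_b\}(u)\,e_a\tens e_b\in\Lambda^2\O$ for $u\in S^7$. The sphere relation gives $\Pi(u)\in\Lambda^2(u^\perp)$, and the last equation gives
\begin{equation}\label{mult}
\Pi(uv)=(R_v\tens R_v)\Pi(u)+(L_u\tens L_u)\Pi(v).
\end{equation}
We must show that $\Pi=0$. Taking $u=v=1$ and then $u=v=-1$, we get $\Pi(\pm1)=0$.

Let $v\in V$ have norm 1, so that $v^2=-1$, and let $P={\rm span}\{1,v\}$. By (\ref{mult}), $\Pi(v)$ is killed by $R_v\tens R_v+L_v\tens L_v$. Now $R_v=L_v$ on $P$ and $R_v=-L_v$ on $P^\perp$. So this operator vanishes on $P\wedge P^\perp$ and is invertible on $\Lambda^2P$ and on $\Lambda^2P^\perp$. Hence $\Pi(v)\in P\wedge P^\perp$. As also $\Pi(v)\in\Lambda^2(v^\perp)$, we have $\Pi(v)=1\wedge\theta(v)$ with $\theta(v)\in P^\perp$.

Take $w\in P^\perp$ of norm 1, and let $H$ be the quaternion subalgebra with basis $1,v,w,vw$. Then (\ref{mult}) reads
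\[ 1\wedge\theta(vw)=w\wedge\theta(v)w+v\wedge v\theta(w). \]
Compare components in $H\wedge H^\perp$. Since $1,v,w$ are independent, $\theta(v)w\in H$. Thus $\theta(v)\in H\cap P^\perp={\rm span}\{w,vw\}$. Repeating this with a unit vector $w'\in H^\perp$ in place of $w$ gives $\theta(v)\in H^\perp$, so $\theta(v)=0$.

Finally let $u\in S^7$ be arbitrary. The space $\{1,u\}^\perp$ has dimension at least 6, so it is not totally isotropic and contains some $w$ of norm 1. Then $u=(uw)(-w)$ is a product of two elements of $V$ of norm 1, and $\Pi(u)=0$ by (\ref{mult}).
\endproof

\begin{remark}\label{char2}
The theorem is false in characteristic 2. Take the split octonions $M_2(k)\oplus M_2(k)\ell$, and let $S^7$ be the quadric of elements of norm 1. The matrix $n=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ has determinant 1 and $n^2=1$. So $\sigma(u+v\ell)=u+(nv)\ell$ is an involutive automorphism over $k[h]$ that is the identity modulo $h$. The proof of Proposition~\ref{twist} applies over $k[h]$ and gives a flat deformation of $k[S^7]$ as a Hopf coquasigroup. If $f,g$ are nonzero linear forms with $f$ fixed by $\sigma$ and $g$ not fixed, then $f\bullet g-g\bullet f=f(g\circ\sigma-g)$ is nonzero modulo $h^2$.
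\end{remark}

\subsection{The Vaksman-Soibelman spheres}

For $q\in k^*$ let $k_q[S^{2n-1}]$ be the algebra of \cite{VS}, with generators $z_i,z_i^*$ for $1\le i\le n$ and relations
\begin{gather*}
z_jz_i=qz_iz_j,\quad z_i^*z_j^*=qz_j^*z_i^*\quad(i<j),\qquad z_i^*z_j=qz_jz_i^*\quad(i\ne j),\\
z_i^*z_i=z_iz_i^*+(1-q^2)\sum_{j>i}z_jz_j^*,\qquad\sum_iz_iz_i^*=1.
\end{gather*}
In the next theorem the coproduct is completely unrestricted. For obstructions to quantum group structures on other quantum spaces, see \cite{So}. Our argument is a variant of the Eckmann-Hilton argument, applied to extensions between characters.

\begin{theorem}\label{vs}
Let $q^2\ne1$. Then the algebra $k_q[S^{2n-1}]$ admits a Hopf coquasigroup structure {\em iff} $n\le2$.
\end{theorem}
\proof
For $n=1,2$ we have the Hopf algebras $k\Z$ and $k_q[SL_2]$. Let $n\ge3$ and suppose that $A=k_q[S^{2n-1}]$ is a Hopf coquasigroup. Write $*$ for convolution of functionals, and let $W$ be the vector space with basis $z_j,z_j^*$ for $j\ge2$.

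In any commutative quotient of $A$, the last two relations give $z_1z_1^*=1$, and the others then force $W$ to vanish. So the characters of $A$ are the $\chi_s$, $s\in k^*$, with $\chi_s(z_1)=s$, $\chi_s(z_1^*)=s^{-1}$ and $\chi_s(W)=0$. After rescaling $z_1$ and $z_1^*$ we may assume $\eps=\chi_1$. The coproduct descends to the abelianisation $k[z_1^{\pm1}]$. There it sends $z_1$ to a unit, that is, to a multiple of a monomial, and the counit axiom makes this $z_1\tens z_1$. Hence $\chi_s*\chi_{s'}=\chi_{ss'}$.

Let $D_s$ be the space of functionals $\alpha$ on $A$ with
\[ \alpha(fg)=\chi_s(f)\alpha(g)+\alpha(f)\chi_{qs}(g). \]
Arbitrary values on $W$, together with $\alpha(z_1)=\alpha(z_1^*)=0$, are consistent with the relations. Indeed, the relations between $z_1$ or $z_1^*$ and $W$ hold because $\chi_{qs}(z_1)=q\chi_s(z_1)$, and $\alpha$ vanishes on every term of the other relations. So the restriction map $D_s\to W^*$ is onto. On its kernel the sphere relation determines $\alpha(z_1^*)$ from $\alpha(z_1)$, so the kernel is spanned by $\chi_s-\chi_{qs}$.

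The algebra maps $(\id\tens\chi_q)\Delta$ and $(\chi_q\tens\id)\Delta$ are automorphisms of $A$. By (\ref{right}) and (\ref{left}), their inverses are obtained on replacing $\chi_q$ by $\chi_qS$. So $\alpha\mapsto\alpha*\chi_q$ and $\alpha\mapsto\chi_q*\alpha$ are bijections $D_1\to D_q$. Both send $\chi_1-\chi_q$ to $\chi_q-\chi_{q^2}$, so they induce automorphisms of $W^*$. We denote the transposes of these by $r,l\in GL(W)$ respectively.

Take $\alpha,\beta\in D_1$ and $w,w'\in W$. Expand $(\alpha\tens\beta)(\Delta w\,\Delta w')$ by the defining rule of $D_1$ in each tensor factor. Two of the four terms contain $\chi_1(w)$ or $\chi_{q^2}(w')$ and vanish, which leaves
\[ (\alpha*\beta)(ww')=\beta(w)\,\alpha(rw')+\alpha(w)\,\beta(lw'). \]
Since $\alpha|_W$ and $\beta|_W$ are arbitrary, every $\rho\in W\tens W$ whose product in $A$ is zero satisfies
\begin{equation}\label{flip}
(\id\tens r)\rho=-(l\tens\id)\tau\rho,
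\end{equation}
where $\tau$ is the flip.

Let $w\in\{z_i,z_i^*\}$ and $w'\in\{z_j,z_j^*\}$ with $i\ne j$, both at least 2. There is a relation $\rho=w\tens w'-q^{\pm1}w'\tens w$. Comparing the spans of the left tensor factors in (\ref{flip}), and then of the right ones, we see that $l$ and $r$ preserve ${\rm span}\{w,w'\}$. As $n\ge3$, each basis vector of $W$ spans the intersection of two such planes, so $l$ and $r$ are diagonal. Now take
\[ \rho=z_{n-1}^*\tens z_{n-1}-z_{n-1}\tens z_{n-1}^*-(1-q^2)\,z_n\tens z_n^*. \]
The coefficient of $z_n\tens z_n^*$ is nonzero on the left of (\ref{flip}) and zero on the right. This is a contradiction.
\endproof

\section{Concluding remarks}

For the octonion coproduct, the question raised in \cite{KM} now has a complete answer among Hopf coquasigroups: there is a $\C_q[S^7]$ for $q=\pm1$ and no other, and the noncommutative one is not Moufang. The contrast with $S^3$ comes from Lemma~\ref{cliff}. For the quaternions the operators $L_{\bar u}L_v$ span only 4 dimensions, so the antipode axioms leave room for a parameter. For the octonions they span 29 dimensions, and the resulting conditions already account for all 28 commutation relations and the sphere relation.

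One would like the same conclusion with $C$ replaced by an arbitrary simple coalgebra of dimension 8, assuming that $A$ is a domain with the same growth series as $k[S^7]$. We have not proved this. Theorem~\ref{rigid} shows that a noncommutative example cannot arise by deforming $k[S^7]$, and Theorem~\ref{vs} shows that its algebra cannot be that of \cite{VS} with $q^2\ne1$. Our results do not exclude an example unconnected to either of these, whose generating coalgebra is not dual to the octonions.

\end{document}
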